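\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{{\bf R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\mS}{\mathsf{S}}
\begin{document}

\title{A Min--Max Principle for Diffusion Quantum Monte Carlo
Calculations of Excited States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fixed-node diffusion quantum Monte Carlo is shown to give upper bounds
on all excited-state energies, including those of states that share
their symmetry with lower ones. The largest fixed-node energy among the
linear combinations of any $K$ trial functions lies between the $K$th
exact level and the $K$th Rayleigh--Ritz value. Nothing is assumed
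about the nodal pockets, and the error is of second order in the error
of the trial functions. The principle also holds for fixed-phase
calculations and for non-local pseudopotentials treated with T-moves.
For local potentials we give a convex form of the method, with positive
weights, in which a single run bounds the $K$ lowest levels.
\end{abstract}

\maketitle

\section{Introduction}

The optical properties of a solid are set by its excited states, and
few methods can treat these states with explicit electron correlation
in large systems. Williamson, Hood, Needs and
Rajagopal~\cite{williamson} applied fixed-node diffusion quantum Monte
Carlo (DMC) to 27 excitations of silicon, several at each wave vector,
and obtained good energies near the gap. Their evidence for the method
was numerical, and they identified two weaknesses. The fixed-node
energy of an excited state can fall below the exact energy, and when
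the nodal pockets are inequivalent its error can be linear in the
displacement of the nodes. Here we prove that both weaknesses are
removed by \emph{maximizing} the fixed-node energy over linear
combinations of trial functions.

The variational principle for the ground state is long
established~\cite{reynolds}. Foulkes, Hood and Needs~\cite{fhn}
extended it to the lowest state of each one-dimensional irreducible
representation and showed that it fails in general, and Hipes
developed a fixed-ray method for degenerate states~\cite{hipes}. For
states that are not the lowest of their symmetry, later accounts
report no such principle~\cite{hunt,annarelli}. The nodal minimum
principle of Zahariev, Gordon and Levy~\cite{zahariev} requires exact
nodes, and the self-healing method of Reboredo~\cite{reboredo} seeks
them by equalizing the pocket energies. The closest precedents for our
result are the observation in Ref.~\onlinecite{fhn} that the DMC energy
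of the hydrogen $2s$ state is largest when the nodal sphere has its
exact radius, and the theorem of Berkolaiko, Kuchment and
Smilansky~\cite{bks} that generic nodal partitions of a billiard are
critical points of the pocket energy among partitions whose pockets
have equal energies. Both concern families that contain the exact
nodes. Our result applies to arbitrary trial functions for any number
of fermions.

Upper bounds on higher levels can be obtained in other ways.
Variational Monte Carlo (VMC) supplies them through the theorem of
Hylleraas, Undheim and MacDonald~\cite{hum}, and much recent work has
gone into optimizing the trial spaces~\cite{pfau,giuliani}. The method
of Ceperley and Bernu~\cite{cb} lowers these bounds by projection, but
for fermions its noise grows exponentially with the projection time.
The related estimators of Caffarel, Del Moral and Gerber~\cite{cdg} are
built on the nodeless ground state of a positive operator. The bounds
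derived here need no signed weights. They are also never higher than
the VMC bound from the same trial space, however that space was
obtained.

Total energies must be distinguished from excitation energies. Our
theorems bound the total energies of a finite simulation cell, in the
limit of zero time step and large population. An excitation energy is
then the difference of two upper bounds, each with a second-order
error, and is not itself an upper bound. The work is analytical, and we
report no simulations.

In Sec.~II we define the constrained energies and derive the properties
of them that we need. Section~III contains the min--max principle, the
error estimate, a convergent scheme for the convex problem, and their
bearing on silicon. Our conclusions are collected in Sec.~IV.

\section{Calculational Methods}

We consider $N$ electrons in a periodic cell, so that the configuration
$\bR$ ranges over a $3N$-dimensional torus. The Hamiltonian is
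$\hat H=-\frac12\nabla^2+V$, with energy form
\begin{equation}
q(\Psi,\Psi')=\int\Big(\tfrac12\nabla\Psi^*\!\cdot\nabla\Psi'
+V\Psi^*\Psi'\Big)
\end{equation}
and $q(\Psi)=q(\Psi,\Psi)$. We assume that $V$ is real and that for
each $a>0$ there is a constant $C_a$ with
$\int|V||\Psi|^2\le a\|\nabla\Psi\|^2+C_a\|\Psi\|^2$. This covers the
Ewald interaction and local pseudopotentials. For large $C$ the form
$q(\Psi)+C\|\Psi\|^2$ is then equivalent to the squared norm of the
Sobolev space $H^1$. Bounded sets in $H^1$ are precompact in $L^2$, so
the spectrum is discrete.

Let $\cG$ be a finite group of isometries of the torus that preserve
$V$. It contains the permutations of like-spin electrons and may
contain lattice translations and point operations. We work in the
sector $\Psi(g\bR)=\sigma(g)\Psi(\bR)$, where $\sigma$ is a
one-dimensional representation equal to the sign on permutations. The
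levels in this sector, counted with multiplicity, are
$E_1\le E_2\le\cdots$, with orthonormal eigenfunctions $\psi_k$. All
functions are real unless we say otherwise.

A \emph{trial function} is a nonzero Lipschitz function in the sector.
Slater--Jastrow functions with cusps are of this kind. We write $\cJ$
for the set of all strictly positive, $\cG$-invariant Lipschitz
functions, which we call Jastrow factors, and define
\begin{equation}\label{eps}
\epsilon[\Phi]=\inf_{f\in\cJ}\frac{q(f\Phi)}{\|f\Phi\|^2}.
\end{equation}
Everything below rests on the following form of the convexity
inequality for gradients~\cite{liebloss}.

\begin{lemma}\label{mix}
Let $f_j$ be finitely many real Lipschitz functions, let
$\theta_j\ge0$, and suppose that $f=(\sum_j\theta_jf_j^2)^{1/2}$ is
strictly positive. Then, for real or complex $\Phi$,
\[
\|f\Phi\|^2=\sum_j\theta_j\|f_j\Phi\|^2,\qquad
q(f\Phi)\le\sum_j\theta_j\,q(f_j\Phi).
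\]
\end{lemma}

\begin{proof}
We have
\[
|\nabla(f\Phi)|^2=|\Phi|^2|\nabla f|^2
+\tfrac12\nabla f^2\cdot\nabla|\Phi|^2+f^2|\nabla\Phi|^2 .
\]
The last two terms, the potential energy and the norm are linear in
$f^2$. For the first term, $\nabla f=f^{-1}\sum_j\theta_jf_j\nabla f_j$,
and the Cauchy--Schwarz inequality gives
$|\nabla f|^2\le\sum_j\theta_j|\nabla f_j|^2$.
\end{proof}

\begin{lemma}\label{pocket}
For real $\Phi$, $\epsilon[\Phi]$ is the lowest Dirichlet eigenvalue of
$\hat H$ on $\Omega=\{\Phi\ne0\}$, that is, the lowest of the pocket
energies.
\end{lemma}

\begin{proof}
Each $f\Phi$ is Lipschitz and vanishes outside $\Omega$. It therefore
belongs to $H^1_0(\Omega)$, and $\epsilon[\Phi]$ is at least the
Dirichlet eigenvalue. Conversely, let $v\neq0$ be smooth with compact
support in $\Omega$. Then $r=v/\Phi$, extended by zero, is Lipschitz,
and for $\delta>0$
\[
f^2(\bR)=\delta+|\cG|^{-1}\sum_{g\in\cG} r(g\bR)^2
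\]
defines an element of $\cJ$. Since $r(g\bR)\Phi(\bR)=\pm v(g\bR)$,
Lemma~\ref{mix} gives
\[
\epsilon[\Phi]\le
\frac{q(v)+\delta\,q(\Phi)}{\|v\|^2+\delta\|\Phi\|^2}.
\]
Let $\delta\to0$ and take the infimum over $v$.
\end{proof}

Thus $\epsilon[\Phi]$ is the energy found by the standard fixed-node
algorithm when all pockets are populated~\cite{fhn}. For complex $\Phi$
(and possibly complex $\sigma$), Eq.~(\ref{eps}) minimizes over the
amplitude at fixed phase, and is the fixed-phase energy~\cite{ocm}.

A non-local pseudopotential adds
$\iint\Psi(\bR)\Psi(\bR')\,w(d\bR,d\bR')$ to $q(\Psi)$. We take $w$ to
be a real, symmetric, $\cG$-invariant kernel such that $|w|$ is bounded
on $L^2$. Split $\Phi(\bR)\Phi(\bR')w$ into its positive and negative
parts, $s_+-s_-$. The T-move scheme~\cite{casula} samples $s_-$ and
transfers $s_+$ to the diagonal. Its energy is given by Eq.~(\ref{eps})
with $q(f\Phi)$ replaced by
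\begin{align}
q^T(f,\Phi)&=q_{\rm loc}(f\Phi)+\iint f(\bR)^2s_+
-\iint f(\bR)f(\bR')s_-\nonumber\\
&=q(f\Phi)+\tfrac12\iint[f(\bR)-f(\bR')]^2s_+ ,\label{tmove}
\end{align}
where $q_{\rm loc}$ is the local part of $q$. Lemma~\ref{mix} holds for
$q^T$ as well. Indeed, the $s_+$ term in the first line is linear in
$f^2$, and $f(\bR)f(\bR')\ge\sum_j\theta_jf_j(\bR)f_j(\bR')$ by the
Cauchy--Schwarz inequality. On a lattice, where there is no gradient
term, Eq.~(\ref{tmove}) is the fixed-node functional of ten Haaf
\emph{et al.}~\cite{tenhaaf}.

We shall also use an ensemble form of DMC, for which we return to local
potentials. Let $\Phi_1,\dots,\Phi_K$ be real trial functions, and
write $\Phi_c=\sum_ac_a\Phi_a$. In discussing ensembles, and only then,
we assume:
\begin{quote}
(A) For every $c\ne0$ the zero set of $\Phi_c$ has measure zero.
\end{quote}
This holds for linearly independent determinants of plane-wave orbitals
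with a common Jastrow factor, because such determinants are analytic.
Define the matrices
\[
\mS_{ab}(f)=\int f^2\Phi_a\Phi_b,\qquad
\mH_{ab}(f)=q(f\Phi_a,f\Phi_b),
\]
and, for a positive definite $K\times K$ matrix $\rho$, the energy
\begin{equation}\label{ens}
\epsilon(\rho)=\inf_{f\in\cJ}\frac{\tr\rho\mH(f)}{\tr\rho\mS(f)} .
\end{equation}
Put $G^2=\sum_{ab}\rho_{ab}\Phi_a\Phi_b$, so that the denominator is
$\int G^2f^2$. When the $\hat H\Phi_a$ are square integrable,
integration by parts gives
\begin{align*}
\tr\rho\mH(f)&=\int G^2\big(\tfrac12|\nabla f|^2+E_Lf^2\big),\\
E_L&=G^{-2}\sum_{ab}\rho_{ab}\Phi_a\hat H\Phi_b .
\end{align*}
Equation~(\ref{ens}) is therefore the problem solved by ordinary
importance-sampled DMC with drift $\nabla\ln G$ and local energy $E_L$,
and all the weights are positive. Guiding functions built from sums of
squares were used by Ceperley and Bernu~\cite{cb}. Holding fixed the
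direction of a vector of functions is close in spirit to the method of
Hipes~\cite{hipes}.

\begin{lemma}\label{est}
Let $n_a=\Phi_a/G$. There is a minimizing sequence $f_j$ for
Eq.~(\ref{ens}) such that $f_j\Phi_a\to un_a$ in $H^1$, with $u\ge0$
and $\int u^2=1$. The limits of $\mS(f_j)$ and $\mH(f_j)$ are
\begin{align}
\mS_{ab}&=\langle n_an_b\rangle,\label{Sest}\\
\mH_{ab}&=\epsilon(\rho)\mS_{ab}
+\tfrac12\langle\nabla n_a\cdot\nabla n_b-Wn_an_b\rangle,\label{Hest}
\end{align}
where $W=\sum_{cd}\rho_{cd}\nabla n_c\cdot\nabla n_d$ and the averages
are over $u^2$. The matrix $\mS$ is positive definite.
\end{lemma}

\begin{proof}
Let $\cD$ be the closure in $H^1$ of the linear space of vectors
$(f\Phi_a)_{a\le K}$, with $f$ Lipschitz and invariant but of either
sign. Put $q_\rho(\Psi,\Psi')=\sum_{cd}\rho_{cd}q(\Psi_c,\Psi'_d)$, and
weight the $L^2$ norm by $\rho$ in the same way. Lemma~\ref{mix},
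applied to $(f^2+\delta)^{1/2}$, shows that the infimum of the Rayleigh
quotient over $\cD$ is $\epsilon(\rho)$. A normalized minimizing
sequence is bounded in $H^1$. A subsequence therefore converges weakly
in $H^1$, strongly in $L^2$ and almost everywhere to some $\Psi\in\cD$,
which has the form $\Psi_a=un_a$. By lower semicontinuity $\Psi$ is a
minimizer. The energies then converge, so the convergence is strong in
$H^1$. This proves Eq.~(\ref{Sest}), and (A) implies $\mS>0$.

Fix $a,b$ and set $P=n_an_b$. We claim that multiplication by $P$
preserves $\cD$. The functions $P_\delta=\Phi_a\Phi_b/(G^2+\delta)$ are
Lipschitz and invariant, and $P_\delta$ and $G|\nabla P_\delta|$ are
bounded uniformly in $\delta$. Hence $P_\delta f\Phi_c\to Pf\Phi_c$ in
$H^1$ by dominated convergence. Next, $\sum\rho_{cd}n_cn_d=1$ implies
\[
\sum_{cd}\rho_{cd}\nabla(vn_c)\cdot\nabla(vn_d)=|\nabla v|^2+v^2W .
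\]
Since $P$ is bounded and $|\nabla P|^2\le CW$, multiplication by $P$ is
bounded in the $H^1$ norm on the vectors $(f\Phi_c)$. It extends to
$\cD$ by continuity, which proves the claim.

With $I=\int[\frac12\nabla u\cdot\nabla(uP)+Vu^2P]$, the product rule
gives
\begin{align*}
q(\Psi_a,\Psi_b)&=I+\tfrac12\langle\nabla n_a\cdot\nabla n_b\rangle,\\
q_\rho(\Psi,P\Psi)&=I+\tfrac12\langle WP\rangle .
\end{align*}
Since $\Psi$ is a minimizer and $P\Psi\in\cD$, the second expression
equals $\epsilon(\rho)\langle P\rangle$. Subtraction gives
Eq.~(\ref{Hest}).
\end{proof}

The distribution $u^2$ is the pure DMC distribution, which can be
sampled by forward walking or reptation~\cite{pure}. We call
$\epsilon(\rho)$, $\mH$ and $\mS$ the output of a \emph{run} at $\rho$.
They satisfy $\tr\rho\mS=1$ and $\tr\rho\mH=\epsilon(\rho)$.

\section{Results and Analysis}

Let $\cV$ be a $K$-dimensional space of trial functions. Write
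$\mu_1(\cV)\le\dots\le\mu_K(\cV)$ for the Rayleigh--Ritz values of
$\hat H$ in $\cV$, which are the VMC bounds. We define
\begin{equation}
M(\cV)=\max_{0\ne\Phi\in\cV}\epsilon[\Phi],\qquad
B(\cV)=\inf_{f\in\cJ}\mu_K(f\cV).
\end{equation}
Thus $M$ is the highest fixed-node energy in $\cV$, and $B$ is the best
VMC bound that any common Jastrow factor could give. Our main result is
the following.

\begin{theorem}\label{main}
For every $\cV$ the maximum defining $M$ is attained, and
\begin{equation}\label{chain}
E_K\le M(\cV)\le B(\cV)\le\mu_K(\cV).
\end{equation}
Consequently
\begin{equation}\label{minmax}
E_K=\inf_{\dim\cV=K}\ \max_{0\ne\Phi\in\cV}\epsilon[\Phi].
\end{equation}
The same holds for complex spaces with the fixed-phase energy. It also
holds for the T-move and lattice fixed-node energies if $B$ is omitted
from Eq.~(\ref{chain}).
\end{theorem}

\begin{proof}
Choose a basis of $\cV$ and let $c$ range over the unit sphere
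$S^{K-1}$. For fixed $f$ the quotient in Eq.~(\ref{eps}) is continuous
in $c$. Hence $\epsilon[\Phi_c]$ is upper semicontinuous and attains
its maximum. The quotient is at most $\mu_K(f\cV)$, so $M\le B$, and
the choice $f=1$ gives $B\le\mu_K(\cV)$.

For the lower bound, fix $\lambda>M$ and put
\[
F(f,c)=q(f\Phi_c)-\lambda\|f\Phi_c\|^2 .
\]
For each $c$ there is an $f\in\cJ$ with $F(f,c)<0$, and this inequality
persists in a neighbourhood of $c$. By compactness there are finitely
many $f_j\in\cJ$ such that, at every $c$, at least one $F(f_j,c)$ is
negative. Define
\begin{align*}
\theta_j(c)&=\max\{0,-F(f_j,c)\},\\
\Psi_c&=f_c\Phi_c,\qquad f_c=\Big(\sum_j\theta_j(c)f_j^2\Big)^{1/2}.
\end{align*}
The $\theta_j$ are continuous and even in $c$, and they never all
vanish. Therefore $f_c\in\cJ$, the map $c\mapsto\Psi_c$ is continuous
in $L^2$, and $\Psi_{-c}=-\Psi_c$. By Lemma~\ref{mix},
\begin{equation}\label{neg}
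F(f_c,c)\le\sum_j\theta_j(c)F(f_j,c)=-\sum_j\theta_j(c)^2<0 .
\end{equation}

The Borsuk--Ulam theorem~\cite{borsuk} states that a continuous odd map
from $S^n$ to $\mathbb{R}^p$ has a zero if $p\le n$. Apply it to
\[
c\mapsto\big(\langle\psi_1|\Psi_c\rangle,\dots,
\langle\psi_{K-1}|\Psi_c\rangle\big).
\]
We obtain a $c$ for which $\Psi_c$ is orthogonal to the $K-1$ lowest
states. For this $c$, Eq.~(\ref{neg}) gives
$E_K\|\Psi_c\|^2\le q(\Psi_c)<\lambda\|\Psi_c\|^2$. Letting $\lambda$
decrease to $M$ proves $E_K\le M$. Equation~(\ref{minmax}) follows
because smooth functions are dense in $H^1$, so that
$\inf_\cV\mu_K(\cV)=E_K$.

For complex spaces the odd map goes from $S^{2K-1}$ to
$\mathbb{R}^{2K-2}$, and the argument is unchanged. For T-moves, use
$q^T$ in the definition of $F$. It is continuous and even in $\Phi$,
and it obeys Lemma~\ref{mix}. By Eq.~(\ref{tmove}) it is at least
$q(f\Phi)$, with equality at $f=1$. These are all the properties needed
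to obtain $E_K\le M\le\mu_K(\cV)$.
\end{proof}

The use of odd maps to count levels is familiar from
Ljusternik--Schnirelmann theory. The difficulty here is that the
fixed-node solution jumps from one pocket to another as $c$ varies, so
it does not provide a continuous map. Lemma~\ref{mix} lets us replace
it by a continuous family at an arbitrarily small cost in energy. This
is why no tiling property or regularity of the nodes is required. For
$K=1$ the theorem reduces to the bounds of
Refs.~\onlinecite{reynolds,fhn}.

The proof of $E_K\le M$ used only that $c\mapsto\Phi_c$ is odd, nonzero
and continuous in $H^1$. It therefore applies to nonlinear families,
such as those with a $c$-dependent backflow. The bound is also safe
against the dependence on the initial walkers noted in
Ref.~\onlinecite{williamson}, since leaving a pocket empty can only
raise the DMC energy.

The remainder of the Hylleraas--Undheim--MacDonald theorem carries over
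too. Let $M_k(\cV)$ be the infimum of $M$ over the $k$-dimensional
subspaces of $\cV$. Theorem~\ref{main} gives
$E_k\le M_k(\cV)\le\mu_k(\cV)$. If $\cV'$ is obtained by adding one
function to $\cV$, then
\begin{equation}
M_k(\cV')\le M_k(\cV)\le M_{k+1}(\cV').
\end{equation}
The first inequality is immediate. The second holds because every
$(k+1)$-dimensional subspace of $\cV'$ meets $\cV$ in at least $k$
dimensions.

For real trial functions and local potentials the improvement on VMC is
strict except in one case. Suppose that $M=\mu_K(\cV)$ and that $\Phi$
attains the maximum. Then
$\epsilon[\Phi]\le q(\Phi)/\|\Phi\|^2\le\mu_K(\cV)=\epsilon[\Phi]$. By
Lemma~\ref{pocket}, $\Phi$ is a Dirichlet ground state on $\Omega$.
Equality thus requires $\cV$ to contain a function with constant local
energy.

We turn to the size of the error. Because $M$ is trapped between $E_K$
and a Ritz value, it inherits the accuracy of the Rayleigh--Ritz
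method, and the next proof is of a standard type~\cite{knyazev}. Fix
any $f\in\cJ$ such that no nonzero member of $f\cV$ is orthogonal to
all of $\psi_1,\dots,\psi_K$. Then $f\cV$ has a basis
$\psi_a+\delta_a$, with every $\delta_a$ orthogonal to
$\psi_1,\dots,\psi_K$. Put
\[
\eta_a^2=q(\delta_a)-E_K\|\delta_a\|^2,\qquad
\eta^2=\sum_{a<K}\eta_a^2 ,
\]
and, for $K\ge2$, let $\Delta=E_K-E_{K-1}$.

\begin{theorem}\label{err}
We have $0\le M-E_K\le B-E_K\le\eta_K^2+\eta^2$. If $\eta^2<\Delta$,
then also
\begin{equation}\label{sharp}
B-E_K\le\frac{\eta_K^2}{1-\eta^2/\Delta}.
\end{equation}
For the T-move energy the same estimates hold for $M-E_K$, with $f=1$.
\end{theorem}

\begin{proof}
Let $\Psi=\sum_ac_a(\psi_a+\delta_a)$ with $|c|=1$, so that
$\|\Psi\|\ge1$. Put $x=|c_K|$ and $y=(1-x^2)^{1/2}$. The form
$Q=q-E_K\|\cdot\|^2$ has no cross terms between the $\psi_a$ and the
$\delta_b$. It is nonnegative on the span of the $\delta_b$, so its
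square root obeys the triangle inequality there. Hence
\[
Q(\Psi)\le-\Delta y^2+(x\eta_K+y\eta)^2 .
\]
The right side is at most $\eta_K^2+\eta^2$. If $\eta^2<\Delta$, its
maximum over all real $y$ is $x^2\eta_K^2/(1-\eta^2/\Delta)$. Dividing
by $\|\Psi\|^2$ bounds $\mu_K(f\cV)-E_K$, and Theorem~\ref{main}
completes the proof.
\end{proof}

The error is therefore quadratic in the $H^1$ errors of the trial
functions, and any part of those errors that a common Jastrow factor
could remove does not count. By Eq.~(\ref{sharp}), the lower states
need only be accurate on the scale of $\Delta$. If they are, and
$\delta_K=0$, the result is exact.

A free particle on a ring of length $2\pi$ shows how this works. In the
sector of even functions $E_1=0$ and $E_2=\frac12$. The trial function
$\cos x+b$ with $|b|<1$ has pockets of lengths $\pi\pm2\arcsin b$, so
\[
\epsilon=\frac12\Big(\frac{\pi}{\pi+2\arcsin|b|}\Big)^2
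=\frac12-\frac{2|b|}{\pi}+O(b^2).
\]
The usual fixed-node energy is too low, with a first-order error. Now
let $\cV$ be spanned by $1$ and any even Lipschitz function $p$ that is
strictly decreasing on $[0,\pi]$. The nodes can be placed at any pair
of points $\pm x_0$, and $M=\frac12$ exactly. The VMC bound exceeds
$\frac12$ unless $p$ is a linear function of $\cos x$.

Theorem~\ref{main} requires the global maximum over $c$. For $K=2$ this
is a scan over one angle, but for large $K$ an incomplete search may
give a value below $E_K$. The ensemble energy avoids this difficulty.
The sets $\{\rho:\epsilon(\rho)\ge\lambda\}$ are convex, being defined
by the linear inequalities $\tr\rho[\mH(f)-\lambda\mS(f)]\ge0$, and a
valid bound is available at every stage of the search.

Let $m=\inf_c\epsilon[\Phi_c]$, choose a tolerance $\tau>0$, and choose
any $L\ge B-m+\tau$. The difference $B-m$ measures the spread of the
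energies in $\cV$. Let $\chi$ be the supremum of the condition number
of $\mS(f)$ over those $f\in\cJ$ for which
$\tr\mH(f)\le(m+2L)\tr\mS(f)$. Starting from the unit matrix
$Y_0=\mathbb{I}$, perform a run at $\rho_t=Y_t^{-1}$, with output
$\epsilon_t,\mH_t,\mS_t$, and set
\begin{equation}\label{iter}
Y_{t+1}=Y_t-\kappa\,[\mH_t-(\epsilon_t+\tau)\mS_t],\qquad
\kappa=\frac{\tau}{4L^2}.
\end{equation}
This is a mirror-descent step~\cite{ny} with a log-determinant barrier.

\begin{theorem}\label{convex}
Assume (A).

(i) Let $\bar\mH$ and $\bar\mS$ be the matrices from one run, or their
sums over any finite set of runs. The generalized eigenvalues
$\nu_1\le\dots\le\nu_K$ of $\bar\mH c=\nu\bar\mS c$ satisfy
$\nu_k\ge E_k$ for every $k$, and $\nu_K\ge B$.

(ii) The constant $\chi$ is finite and every $Y_t$ is positive
definite. After
\begin{equation}\label{count}
T\ge8K(L/\tau)^2\ln(1+K+\chi L/\tau)
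\end{equation}
runs of Eq.~(\ref{iter}), the summed matrices give
\begin{equation}\label{bracket}
\max_{t<T}\epsilon_t\le B\le\nu_K\le\max_{t<T}\epsilon_t+2\tau .
\end{equation}
In particular, $B=\sup_\rho\epsilon(\rho)$.
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{est}, $\bar\mH$ and $\bar\mS$ are limits of sums
$\sum_t\mH(f_t)$ and $\sum_t\mS(f_t)$. Put $f^2=\sum_tf_t^2$. Applying
Lemma~\ref{mix} to every $\Phi_c$ gives
\begin{equation}\label{sums}
\sum_t\mS(f_t)=\mS(f),\qquad\sum_t\mH(f_t)\ge\mH(f).
\end{equation}
The $k$th generalized eigenvalue of the sums is therefore at least
$\mu_k(f\cV)$. This is at least $E_k$, and at least $B$ when $k=K$. The
eigenvalues pass to the limit because $\bar\mS>0$.

(ii) Suppose that $\chi$ is infinite. Then there are $f_j\in\cJ$ and
unit vectors $c_j\to c$ with $\tr\mS(f_j)=1$, $\tr\mH(f_j)\le m+2L$ and
$\|f_j\Phi_{c_j}\|\to0$. The $f_j\Phi_a$ are bounded in $H^1$. A
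subsequence converges in $L^2$ and almost everywhere to
$f_\infty\Phi_a$, where $\sum_a\|f_\infty\Phi_a\|^2=1$ and
$f_\infty\Phi_c=0$. This contradicts (A).

For every $f$ we have $m\mS(f)\le\mH(f)\le\mu_K(f\cV)\mS(f)$. It
follows that $\mH_t\ge m\mS_t$ and $m\le\epsilon_t\le B$. Suppose that
$Y_t>0$, and write Eq.~(\ref{iter}) as
$Y_{t+1}=Y_t^{1/2}(\mathbb{I}-\kappa Z)Y_t^{1/2}$, where $Z=Z_+-Z_-$
and
\begin{align*}
Z_+&=\rho_t^{1/2}(\mH_t-m\mS_t)\rho_t^{1/2},\\
Z_-&=(\epsilon_t+\tau-m)\,\rho_t^{1/2}\mS_t\rho_t^{1/2}.
\end{align*}
Both matrices are positive semidefinite. Their traces are
$\epsilon_t-m$ and $\epsilon_t+\tau-m$, and neither exceeds $L$. Hence
$\tr Z=-\tau$, $\|Z\|\le L$ and $\tr Z^2\le2L^2$. In particular
$\|\kappa Z\|\le\frac14$, so $Y_{t+1}>0$. The inequality
$\ln(1-z)\ge-z-z^2$, valid for $|z|\le\frac12$, gives
\[
\ln\det Y_{t+1}-\ln\det Y_t\ge\kappa\tau-2\kappa^2L^2
=\frac{\tau^2}{8L^2}.
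\]
By Eq.~(\ref{count}), therefore,
\[
\|Y_T\|\ge(\det Y_T)^{1/K}\ge1+K+\chi L/\tau .
\]
We also have $Y_{t+1}-Y_t\le\kappa L\mS_t$, and so
$Y_T\le\mathbb{I}+\kappa L\bar\mS$. Thus
\begin{equation}\label{big}
\kappa L\|\bar\mS\|\ge K+\chi L/\tau .
\end{equation}

Let $\bar\epsilon=\max_{t<T}\epsilon_t$. Summing Eq.~(\ref{iter}) and
using $Y_T>0$ gives
\begin{equation}\label{almost}
\bar\mH\le(\bar\epsilon+\tau)\bar\mS+\kappa^{-1}\mathbb{I}.
\end{equation}
Take the trace, and use $\bar\epsilon+\tau\le m+L$ together with
Eq.~(\ref{big}). This yields $\tr\bar\mH<(m+2L)\tr\bar\mS$. By
Eq.~(\ref{sums}), $\bar\mS$ is then a limit of matrices $\mS(f)$
admitted in the definition of $\chi$, so its condition number is at
most $\chi$. Equation~(\ref{big}) now gives
$\bar\mS\ge(\kappa\tau)^{-1}\mathbb{I}$, and Eq.~(\ref{almost}) becomes
$\bar\mH\le(\bar\epsilon+2\tau)\bar\mS$. With part (i) this proves
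Eq.~(\ref{bracket}). The last assertion follows because $\tau$ is
arbitrary.
\end{proof}

The iteration thus performs the optimization over all common Jastrow
factors, of any functional form, and its bound lies within $2\tau$ of
the second-order quantity $B$. One need not know $\chi$, because the
last inequality in Eq.~(\ref{bracket}) can be tested after each run.
The number of electrons enters the count only through $L$ and
$\ln\chi$. Equation~(\ref{count}) is a worst-case count of runs with
exact outputs, and we have not analysed the statistical cost of each
run.

We can now return to the silicon calculations of
Ref.~\onlinecite{williamson}. In their 16-atom cell the orbitals at
$\Gamma$, $X$ and $L$ can be taken real, and lattice translations act
on them by signs, so each wave vector is a sector of the kind we have
used. For a direct excitation, replace the valence orbital $\phi_v$ by
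$\phi_v\cos\vartheta+\phi_c\sin\vartheta$, where $\phi_c$ is a
conduction orbital at the same wave vector. The resulting determinants
are the directions in a two-dimensional space $\cV$. The ground- and
excited-state calculations of Ref.~\onlinecite{williamson} correspond
to $\vartheta=0$ and $\vartheta=\pi/2$. Theorem~\ref{main} shows that
the maximum over $\vartheta$ is an upper bound on the first excited
level with ${\bf k}=0$ and $S_z=0$. Likewise, replacing $\phi_v$ by
combinations of $K$ conduction orbitals at one wave vector bounds the
$K$th level in the resulting sector. Each run still uses a single
Slater--Jastrow determinant. The pseudopotential must be treated with
T-moves, since the locality approximation used in
Ref.~\onlinecite{williamson} is not variational even for the ground
state.

Two limitations remain. First, the theorems identify a level by
counting, so a tight bound on a high-lying state needs trial functions
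for the states below it in the same sector. Second, the error in an
excitation energy is the difference of two nonnegative errors, each of
which will normally grow with the size of the cell. We have not proved
that these errors cancel in the thermodynamic limit.

\section{Summary}

The fixed-node energy can take the place of the Rayleigh quotient in
the min--max principle. Its maximum over any $K$-dimensional space of
trial functions is an upper bound on the $K$th level, is at least as
good as the VMC bound from that space, and has a second-order error.
This holds for any number of inequivalent nodal pockets, and for the
fixed-phase, T-move and lattice forms of the method. For local
potentials an ensemble version with positive weights bounds $K$ levels
at once and converges to the best bound that a common Jastrow factor
can give. Trial nodes for excited states may therefore be compared and
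optimized by their energies, as they are for ground states, without
collapse to a lower level.

\begin{thebibliography}{99}

\bibitem{williamson} A.~J. Williamson, R.~Q. Hood, R.~J. Needs, and
G.~Rajagopal, Phys. Rev. B {\bf 57}, 12140 (1998);
arXiv:cond-mat/9803207.

\bibitem{reynolds} P.~J. Reynolds, D.~M. Ceperley, B.~J. Alder, and
W.~A. Lester, Jr., J. Chem. Phys. {\bf 77}, 5593 (1982); J.~W.
Moskowitz, K.~E. Schmidt, M.~A. Lee, and M.~H. Kalos, \emph{ibid.}
{\bf 77}, 349 (1982).

\bibitem{fhn} W.~M.~C. Foulkes, R.~Q. Hood, and R.~J. Needs, Phys.
Rev. B {\bf 60}, 4558 (1999); arXiv:cond-mat/9903204.

\bibitem{hipes} P.~G. Hipes, Phys. Rev. B {\bf 83}, 195118 (2011).

\bibitem{hunt} R.~J. Hunt, M.~Szyniszewski, G.~I. Prayogo, R.~Maezono,
and N.~D. Drummond, Phys. Rev. B {\bf 98}, 075122 (2018).

\bibitem{annarelli} A.~Annarelli, D.~Alf\`e, and A.~Zen, J. Chem.
Phys. {\bf 161}, 241501 (2024).

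\bibitem{zahariev} F.~Zahariev, M.~S. Gordon, and M.~Levy, Phys. Rev. A
{\bf 98}, 012144 (2018).

\bibitem{reboredo} F.~A. Reboredo, Phys. Rev. B {\bf 80}, 125110
(2009).

\bibitem{bks} G.~Berkolaiko, P.~Kuchment, and U.~Smilansky, Geom.
Funct. Anal. {\bf 22}, 1517 (2012). For a related minimax on quantum
graphs see R.~Band, G.~Berkolaiko, H.~Raz, and U.~Smilansky,
arXiv:1103.1423.

\bibitem{hum} E.~A. Hylleraas and B.~Undheim, Z. Phys. {\bf 65}, 759
(1930); J.~K.~L. MacDonald, Phys. Rev. {\bf 43}, 830 (1933).

\bibitem{pfau} D.~Pfau, S.~Axelrod, H.~Sutterud, I.~von Glehn, and
J.~S. Spencer, Science {\bf 385}, eadn0137 (2024).

\bibitem{giuliani} C.~Giuliani, R.~Martinazzo, G.~Carleo, and R.~Rossi,
arXiv:2606.05148.

\bibitem{cb} D.~M. Ceperley and B.~Bernu, J. Chem. Phys. {\bf 89}, 6316
(1988).

\bibitem{cdg} M.~Caffarel, P.~Del Moral, and M.~Gerber,
arXiv:2612.35950.

\bibitem{liebloss} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed.
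(American Mathematical Society, Providence, 2001), Theorem 7.8.

\bibitem{ocm} G.~Ortiz, D.~M. Ceperley, and R.~M. Martin, Phys. Rev.
Lett. {\bf 71}, 2777 (1993).

\bibitem{casula} M.~Casula, Phys. Rev. B {\bf 74}, 161102(R) (2006).

\bibitem{tenhaaf} D.~F.~B. ten Haaf, H.~J.~M. van Bemmel, J.~M.~J. van
Leeuwen, W.~van Saarloos, and D.~M. Ceperley, Phys. Rev. B {\bf 51},
13039 (1995).

\bibitem{pure} R.~N. Barnett, P.~J. Reynolds, and W.~A. Lester, Jr.,
J. Comput. Phys. {\bf 96}, 258 (1991); S.~Baroni and S.~Moroni, Phys.
Rev. Lett. {\bf 82}, 4745 (1999).

\bibitem{borsuk} K.~Borsuk, Fund. Math. {\bf 20}, 177 (1933).

\bibitem{knyazev} A.~V. Knyazev and J.~E. Osborn, SIAM J. Numer. Anal.
{\bf 43}, 2647 (2006).

\bibitem{ny} A.~S. Nemirovsky and D.~B. Yudin, \emph{Problem Complexity
and Method Efficiency in Optimization} (Wiley, New York, 1983).

\end{thebibliography}
\end{document}
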